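\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\bar C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
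\numberwithin{equation}{section}

\begin{document}
\title{Finite-dimensional attractors\\ for the Oldroyd-B system without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the long-time dynamics of the forced Oldroyd-B model of a viscoelastic fluid. Its stress obeys a transport equation with no smoothing effect, and the known attractor theory requires either a diffusion term in that equation or the removal of its stretching terms. Here the model is left unchanged. In two dimensions, with no-slip or periodic conditions and arbitrary force and viscosities, we prove that a global attractor exists if the relaxation time $\eps$ is small. It attracts all measure-valued solutions of finite free energy, and it consists of strong solutions. As $\eps\to0$, its fractal dimension is asymptotically at most the Lyapunov dimension of the Navier--Stokes attractor. On the torus the resulting bound is sharp up to a logarithm. The existence and regularity of the attractor and the upper bound extend to three dimensions whenever the weak Navier--Stokes attractor is regular. Finally, on the two- or three-dimensional torus and for every $\eps>0$, we show that each invariant set which is bounded in $H^2$ has finite fractal dimension.
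\end{abstract}

\noindent{\bf Key words:} Oldroyd-B fluid, global attractor, fractal dimension, relative entropy, Newtonian limit.

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35B41, 35Q35, 37L30, 76A10.

\section{Introduction}

In 1950, J.~G.~Oldroyd \cite{Ol} introduced a family of frame-indifferent constitutive laws for viscoelastic liquids. One of them has become the standard model of a dilute polymer solution. It reads
\begin{equation}\label{OB}
\begin{aligned}
&u_t+u\cdot\nabla u-\nu_s\Delta u+\nabla p=\frac{\nu_p}{\eps}\Div C+f,\qquad \Div u=0,\\
&C_t+u\cdot\nabla C-\nabla u\,C-C\,\nabla u^T=-\frac1\eps(C-I).
\end{aligned}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric positive definite conformation tensor $C$. The constants $\nu_s,\nu_p>0$ are the solvent and polymer viscosities, $\eps>0$ is the relaxation time (the Weissenberg number, in dimensionless form), and $f$ is a steady force. The fluid fills either a smooth bounded domain $\Omega\subset\R^d$, with $u=0$ on $\partial\Omega$, or the torus $\Omega=\mathbb T^d=(\R/2\pi\mathbb Z)^d$, where $d=2,3$.

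Local strong solutions of \eqref{OB}, and global ones for small data, were constructed in \cite{GS} (see also \cite{CM,MT1}). Their convergence to Navier--Stokes flows as $\eps\to0$ was proved in \cite{MT2} for domains without boundary. Global weak solutions for large data are available for the corotational variant of the model \cite{LM}. For \eqref{OB} itself, the free energy \cite{HL} bounds $C$ only in $L^1$ and $\nabla u$ only in $L^2$, which gives no meaning to the product $\nabla u\,C$. Entropy methods have nevertheless given stability results for particular steady flows \cite{JLLO,BW}.

Less is known when the force is large and the motion may be chaotic. The attractors for ``Oldroyd fluids'' in \cite{KO} concern a linear constitutive law, and the trajectory attractors in \cite{VZ} concern a law without the stretching terms. Plan, Gupta, Vincenzi and Gibbon \cite{PGVG} pointed out that no global attractor is known to exist for the two-dimensional Oldroyd-B model. They assumed its existence and estimated its dimension by a trace formula for the system with a term $\Delta C$ added, which is globally regular \cite{CK}. Very recently, Pra\v z\'ak \cite{Pr} constructed a finite-dimensional attractor for a two-dimensional periodic model of Oldroyd-B/Giesekus type, in which stress diffusion is again essential. We know of no such result for \eqref{OB} with a large force, for any $\eps>0$. Our aim is to obtain one without modifying the equations.

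In Section \ref{s:set} we define dissipative measure-valued solutions. They exist globally for all data of finite free energy and include the strong solutions. Section \ref{s:strong} gives a smoothing estimate for strong solutions which is uniform in $\eps$. In Section \ref{s:rel} we compare the two kinds of solutions through a relative entropy whose linear part is truncated, so that the $L^1$ bound on $C$ suffices.

Sections \ref{s:attr} and \ref{s:dim} contain the main results. Let $d=2$, and let $\Omega$, $\nu_s$, $\nu_p$ and $f\in H^1$ be arbitrary. Then, for all sufficiently small $\eps$:

\smallskip\noindent
(i) every dissipative solution, whatever its initial energy, approaches a bounded subset of $H^2\times H^2$ exponentially fast; the complete bounded solutions are strong, and their values form a compact global attractor $\cA_\eps$;

\smallskip\noindent
(ii) the fractal dimension of $\cA_\eps$ obeys the classical Navier--Stokes bounds in terms of the Grashof number $G$, of order $G$ in a bounded domain and $G^{2/3}(\log G)^{1/3}$ on the torus; for suitable Kolmogorov forces it is at least of order $G^{2/3}$.

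\smallskip\noindent
For $d=3$, statement (i) and a dimension bound independent of $\eps$ hold if the weak Navier--Stokes attractor is bounded in $H^1$. To prove (i), we compare a given solution with a smooth function whose low modes are tied to it. This technique is due to Zelik \cite{Ze} and to Grasselli, Schimperna and Zelik \cite{GSZ}, who implement it by a feedback term for damped semilinear equations. We correct the low modes at discrete times, using a squeezing property of Foias--Temam type \cite{FT}.

In Section \ref{s:all} the relaxation time is arbitrary. We prove there that

\smallskip\noindent
(iii) on $\mathbb T^2$ and $\mathbb T^3$, every invariant set of \eqref{OB} which is bounded in $H^2\times H^2$ has finite fractal dimension.

\smallskip\noindent
This is the counterpart of the theorem of Constantin, Foias and Temam \cite{CFT1} on regular invariant sets of the three-dimensional Navier--Stokes equations. Only (iii) and the lower bound in (ii) require periodic conditions. Everything else is proved for both kinds of boundary conditions at once.

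\section{Notation and existence of dissipative solutions}\label{s:set}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. The spaces $H$ and $V$ are the usual $L^2$ and $H^1$ spaces of solenoidal fields, with zero mean on the torus. Let $\Pi$ be the Leray projector, $A=-\Pi\Delta$, $B(u,v)=\Pi(u\cdot\nabla v)$, and let $P_N$ project onto the first $N$ eigenfunctions of $A$. We assume $f\in H\cap H^1$ and set $\nu=\nu_s+\nu_p$. Positive constants denoted by $c$ depend only on $\Omega,\nu_s,\nu_p,f$. Until Section \ref{s:all} we take $\eps\le1$.

Matrices carry the Frobenius norm, all stress tensors are symmetric, and $\mathbb S_+$ is the cone of positive definite matrices. We put $(\nabla u)_{ij}=\partial_ju_i$ and
\[
Du=\tfrac12(\nabla u+\nabla u^T),\qquad \cL_uC=u\cdot\nabla C-\nabla u\,C-C\,\nabla u^T .
\]
For a velocity $U$ and a conformation tensor $\bC=I+\eps\Sigma$, system \eqref{OB} becomes
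\begin{equation}\label{OBs}
U_t+\nu_sAU+B(U,U)=\nu_p\Pi\Div\Sigma+f,\qquad \eps(\Sigma_t+\cL_U\Sigma)+\Sigma=2DU .
\end{equation}
A solution $\Xi=(U,\Sigma)$ is called \emph{strong} if, on compact time intervals,
\[
U\in C(D(A))\cap L^2(H^3),\qquad U_t\in C(H)\cap L^2(V),\qquad \Sigma\in C(H^2).
\]
Every datum in $D(A)\times H^2$ generates a unique local strong solution $S_\eps(t)\Xi_0$, whose life span is bounded below in terms of $\eps$ and the norm of the datum (see \cite{GS}, and \cite{CM,MT2} for the torus).

For $C\in\mathbb S_+$ and $L\in\R^{d\times d}$ let
\begin{gather*}
\psi(C)=\tr C-\log\det C-d,\qquad \Psi(C)=\tr(C+C^{-1}-2I),\\
g(C,L)=LC+CL^T-\eps^{-1}(C-I).
\end{gather*}
Then $\psi'(C)=I-C^{-1}$ and $\psi'(C):(C-I)=\Psi(C)$. Diagonalizing $C$, we find
\begin{equation}\label{psi}
0\le\psi(C)\le\Psi(C),\qquad \Psi(C)\ge\frac{|C-I|^2}{1+|C-I|}.
\end{equation}
For symmetric $M$ we also have
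\begin{equation}\label{Mg}
M:g(C,L)=2(MC):L-\eps^{-1}M:(C-I).
\end{equation}
The following definition adapts that of \cite{FGSW} to \eqref{OB}.

\begin{definition}\label{d:sol}
A \emph{dissipative solution} on an interval $J$ consists of a velocity $u\in L^2_{loc}(J;V)$, a measurable family $\mu_{t,x}$ of probability measures in the variables $(C,L)\in\mathbb S_+\times\R^{d\times d}$, and a measurable family $\cR(t)$ of positive semidefinite matrix measures on $\overline\Omega$. Write $\av{\cdot}$ for the average with respect to $\mu_{t,x}$, set $|\cR|=\tr\cR(\overline\Omega)$, and put
\begin{align*}
E&=\frac12\|u\|^2+\frac{\nu_p}{2\eps}\io\av{\psi(C)}+\frac12|\cR|,\\
\cD&=\nu_s\io\av{|L|^2}+\frac{\nu_p}{2\eps^2}\io\av{\Psi(C)}+\frac1{2\eps}|\cR|.
\end{align*}
We require that $\av L=\nabla u$ a.e., that $E\in L^\infty_{loc}(J)$, and that
\begin{align}
&\ddt(u,\varphi)=\Big(u\otimes u-\nu_s\nabla u-\frac{\nu_p}\eps\av{C-I},\nabla\varphi\Big)-\int\nabla\varphi:d\cR+(f,\varphi),\label{w1}\\
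&\ddt(\av{b(C)},\zeta)=(\av{b(C)},u\cdot\nabla\zeta)+(\av{b'(C):g(C,L)},\zeta),\label{w2}\\
&\ddt E+\cD\le(f,u)\label{w3}
\end{align}
for all $\varphi\in V\cap H^3$, $\zeta\in H^1$ and $b\in C^1_c(\mathbb S_+)$. These relations must hold in integrated form between any two times of a set $\cT\subset J$ of full measure, on which $E$ is finite. If $J=[0,\infty)$, we require $0\in\cT$.
\end{definition}

If $\mu$ is a Dirac mass and $\cR=0$, this is a renormalized weak solution with the energy inequality. In particular, strong solutions with positive definite conformation tensor are dissipative solutions. By density, we may use time-dependent test functions $\varphi\in L^2(V\cap H^3)\cap H^1(H)$ and $\zeta\in H^1_{t,x}$, with the usual extra terms.

\begin{theorem}\label{t:ex}
For every $u_0\in H$ and every measurable $C_0:\Omega\to\mathbb S_+$ with $\psi(C_0)\in L^1$, there is a dissipative solution on $[0,\infty)$ with $u=u_0$, $C=C_0$ and $\cR=0$ at $t=0$. Every dissipative solution satisfies
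\begin{equation}\label{abs}
E(t)\le E(s)e^{-c(t-s)}+E_*,\qquad s<t\text{ in }\cT,
\end{equation}
with $E_*$ independent of $\eps$.
\end{theorem}

\begin{proof}
By \eqref{psi} and Jensen's inequality, $\cD\ge\nu_s\|\nabla u\|^2+E-\frac12\|u\|^2$. Hence \eqref{w3} implies \eqref{abs}.

For existence, apply the Galerkin method to the momentum equation, with smooth basis fields whose span is dense in $V\cap H^3$. Solve the equation for $C$ exactly along the flow of $u_n$. As its datum take a mollification of $C_0$ (extended by $I$ outside $\Omega$), so that $\limsup E_n(0)\le E(0)$ by convexity of $\psi$. A contraction argument gives a local solution $(u_n,C_n)$, with $C_n$ positive definite. By \eqref{Mg} it satisfies \eqref{w3} with equality, so it is global.

Each Galerkin coefficient is equicontinuous in time, and $u_n$ is bounded in $L^\infty(H)\cap L^2_{loc}(V)$. Along a subsequence, therefore, $u_n\to u$ in $L^2_{loc}(H)$. Since $\psi(C)+|L|^2$ has compact sublevel sets, $(C_n,\nabla u_n)$ generates a Young measure $\mu$ on $\mathbb S_+\times\R^{d\times d}$. Define $\cR$ as the weak-star limit of $\nu_p\eps^{-1}(C_n-\av C)$ in $L^\infty(\mathcal M(\overline\Omega))$. It is positive semidefinite by Fatou's lemma for Young measures.

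The functions $b'(C_n):g(C_n,\nabla u_n)$ are locally bounded in $L^2$. Thus \eqref{w1} and \eqref{w2} pass to the limit, and by separability the exceptional set of times can be taken independent of the test functions. The bound on $\Psi(C_n)$ makes $\log\det C_n$ equi-integrable, so $E_n\to E$ weakly. As $E_n-\int_0^t(f,u_n)$ is monotone, Helly's theorem gives $E_n\to E$ a.e. Finally, $\liminf\int_s^t\cD_n\ge\int_s^t\cD$: for the term $\tr C$ this is the definition of $\cR$, and for $\tr C^{-1}$ and $|L|^2$ it is Fatou's lemma. This proves \eqref{w3}.
\end{proof}

We give $X=H\times L^2$ the norm $\|\Xi\|_\eps^2=\|U\|^2+\eps\|\Sigma\|^2$. Put $\Phi(C,\bC)=|C-\bC|^2$ if $|C-I|\le1/4$, and $\Phi(C,\bC)=\psi(C)$ otherwise. The distance $\dd(t;\Xi)$ from a dissipative solution at time $t\in\cT$ to a point $\Xi\in X$ is defined by
\[
\dd(t;\Xi)^2=\|u(t)-U\|^2+\frac1\eps\io\av{\Phi(C,I+\eps\Sigma)}+|\cR(t)|,
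\]
and the distance to a set by taking the infimum. The map $\Xi\mapsto\dd(t;\Xi)$ is $1$-Lipschitz. It vanishes only if $u=U$, $\cR=0$ and $C=I+\eps\Sigma$ almost surely. For a strong solution $\Xi'$ with $|\eps\Sigma'|\le1/4$, it equals $\|\Xi'(t)-\Xi\|_\eps$.

The formal limit of \eqref{OBs} as $\eps\to0$ is
\begin{equation}\label{NS}
v_t+\nu Av+B(v,v)=f .
\end{equation}
Its weak attractor $\cA_0$ is the set of values $v(0)$ of the weakly continuous solutions $v\in L^\infty(\R;H)\cap L^2_{loc}(\R;V)$ which satisfy the energy inequality between almost all pairs of times. In Sections \ref{s:rel}--\ref{s:dim} we assume that
\begin{equation}\label{reg}
\cA_0\text{ is bounded in }V .
\end{equation}
This is always true for $d=2$, and it is true for $d=3$ if $f$ is small. Under \eqref{reg}, these solutions are strong, they are determined for $t\ge0$ by $v(0)$, and $\cA_0$ is compact in $H$ and bounded in $D(A)$ (see \cite{FMRT,Te}).

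\section{Uniform smoothing of strong solutions}\label{s:strong}

We measure regularity by the norm
\[
N_\eps(\Xi)^2=\|U\|_{H^2}^2+\|\Sigma\|_{H^1}^2+\eps\|\Sigma\|_{H^2}^2+\eps^{-1}\|\Sigma-2DU\|^2 .
\]
A strong solution is called \emph{$K$-bounded} on an interval $J$ if
\[
\sup_J\big(N_\eps(\Xi)^2+\|U_t\|^2\big)+\int_J\|U\|_{H^3}^2\le K^2 .
\]
The point of the next statement is that $R_2$ does not depend on $R$.

\begin{proposition}\label{p:smooth}
For every $R_1>0$ there are $T\in(0,1]$ and $R_2>0$ with the following property. For every $R>0$ there are $K,\eps_1>0$ such that, if $\eps\le\eps_1$, $\|\nabla U_0\|\le R_1$ and $N_\eps(\Xi_0)\le R$, then the strong solution with datum $\Xi_0$ exists and is $K$-bounded on $[0,T]$, and $N_\eps(\Xi(T))\le R_2$.
\end{proposition}

\begin{proof}
Constants $c_1$ may depend on $R_1$, and constants $Q$ also on $R$. Neither depends on $K$ or $\eps$. Set
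\[
Y=\|U_t\|^2+\frac{\nu_p\eps}2\|\Sigma_t\|^2,\qquad
M(t)=\sup_{[0,t]}\big(N_\eps(\Xi)^2+Y\big)+\int_0^t\big(\|U\|_{H^3}^2+\|\nabla U_t\|^2\big).
\]
Since $\|\cL_U\Sigma\|\le c\|U\|_{H^2}\|\Sigma\|_{H^1}$, equations \eqref{OBs} give $M(0)\le Q$. Suppose that $M(t_*)\le K^2$ for some $t_*\le T$. We shall show that $M(t_*)\le Q$ if $\eps$ is small in terms of $K$ and $R$. With $K^2=Q+1$, continuity then yields existence and $K$-boundedness on $[0,T]$.

Put $\rho_j=\eps\|U\|_{H^{j+2}}\|\Sigma\|_{H^2}$ for $j=0,1$, and $\rho_2=\eps(\|\nabla U_t\|\,\|\Sigma\|_{H^2}+\|U\|_{H^3}\|\Sigma_t\|)$. For small $\eps$,
\begin{equation}\label{rho}
\sup_{[0,t_*]}\big(\rho_0^2+\eps\|\cL_U\Sigma\|^2\big)+\int_0^{t_*}(\rho_1^2+\rho_2^2)\le c\,\eps K^4\le1 .
\end{equation}

Step 1. As in \cite{MT1}, we use the equation for $m=\Pi\Div\Sigma$. Write $\Div\Sigma=m+\nabla\pi$. The field $U\cdot\nabla m-m\cdot\nabla U$ belongs to $H$, and $\Pi(U\cdot\nabla\nabla\pi)=-\Pi(\nabla U^T\nabla\pi)$. Therefore
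\[
\Pi\Div(U\cdot\nabla\Sigma)-U\cdot\nabla m=\Pi\big(\partial_lU_k\,\partial_k\Sigma_{\cdot\,l}-\nabla U^T\nabla\pi\big)-(I-\Pi)(m\cdot\nabla U).
\]
The right-hand side contains no second derivatives of $\Sigma$, and $\Pi$ is bounded on $H^1$. Applying $\Pi\Div$ to the stress equation, we thus obtain
\begin{equation}\label{meq}
\eps(m_t+U\cdot\nabla m)+m=-AU+g_1,\qquad \|g_1\|_{H^j}\le c\rho_j\quad(j=0,1).
\end{equation}
Test \eqref{meq} by $\nu_pm$ and the momentum equation by $AU$. The coupling terms cancel. Since $\|B(U,U)\|\le c\|\nabla U\|^{3/2}\|AU\|^{1/2}$, the function $y=\|\nabla U\|^2+\nu_p\eps\|m\|^2$ satisfies
\[
y'+\nu_s\|AU\|^2+\nu_p\|m\|^2\le c(1+y^3),
\]
and $y(0)\le R_1^2+1$ for small $\eps$. This determines $T=T(R_1)$ such that
\begin{equation}\label{low}
\sup_{[0,t_*]}\|\nabla U\|^2+\int_0^{t_*}\big(\|AU\|^2+\|m\|^2+\|U_t\|^2\big)\le c_1 .
\end{equation}

Step 2. Differentiation in time gives $\eps(\Sigma_{tt}+U\cdot\nabla\Sigma_t)+\Sigma_t=2DU_t+g_2$, with $\|g_2\|\le c\rho_2$. Test this by $\nu_p\Sigma_t/2$, and the differentiated momentum equation by $U_t$. The coupling terms cancel again, and $|(B(U_t,U),U_t)|\le c_1\|U_t\|^{1/2}\|\nabla U_t\|^{3/2}$. Hence
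\begin{equation}\label{Y}
Y'+\nu_s\|\nabla U_t\|^2+\frac{\nu_p}2\|\Sigma_t\|^2\le c_1\big(\|U_t\|^2+\rho_2^2\big).
\end{equation}
By \eqref{rho} and \eqref{low}, the integral of the right-hand side is at most $c_1$. Consequently,
\begin{equation}\label{YQ}
\sup_{[0,t_*]}Y+\int_0^{t_*}\big(\|\nabla U_t\|^2+\|\Sigma_t\|^2\big)\le Q .
\end{equation}

Step 3. Let $j\in\{0,1\}$ and $F=f-U_t-B(U,U)$, so that $\nu_sAU=\nu_pm+F$. By Agmon's inequality, interpolation and \eqref{low},
\[
\|B(U,U)\|_{H^j}\le c\|U\|_{L^\infty}\|U\|_{H^{j+1}}\le c_1\big(1+\|U\|_{H^{j+2}}^{3/4}\big).
\]
Stokes regularity and Young's inequality then give
\begin{equation}\label{ell}
\begin{aligned}
\|U\|_{H^{j+2}}&\le c_1\big(1+\|U_t\|_{H^j}+\|m\|_{H^j}\big),\\
\|F\|_{H^j}&\le c_1\big(1+\|U_t\|_{H^j}+\|m\|_{H^j}^{3/4}\big).
\end{aligned}
\end{equation}
Equation \eqref{meq} can be rewritten as $\eps(m_t+U\cdot\nabla m)+(\nu/\nu_s)m=g_1-F/\nu_s$. We apply the standard transport estimate in $H^j$ to it, and in $H^{j+1}$ to the stress equation. No boundary terms arise. The commutators and the stretching terms, with their factor $\eps$, are bounded by $c\rho_j$. With $G_j=1+\|U_t\|_{H^j}^2+\rho_j^2$, we get from \eqref{ell}
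\[
\eps\ddt\|m\|_{H^j}^2+\|m\|_{H^j}^2\le c_1G_j,\qquad
\eps\ddt\|\Sigma\|_{H^{j+1}}^2+\|\Sigma\|_{H^{j+1}}^2\le c_1\big(G_j+\|m\|_{H^j}^2\big).
\]
So $Z_j=\|\Sigma\|_{H^{j+1}}^2+2c_1\|m\|_{H^j}^2$ satisfies, with a new $c_1$,
\begin{equation}\label{Z}
\eps Z_j'+\tfrac12Z_j\le c_1G_j .
\end{equation}
For $Z=Z_0+\eps Z_1$ and $s<t$, this and \eqref{rho} imply
\begin{equation}\label{ZZ}
Z(t)\le Z(s)e^{-(t-s)/2\eps}+c_1\Big(1+\sup_{[s,t]}Y+\int_s^t\|\nabla U_t\|^2\Big).
\end{equation}
Moreover, $\eps^{-1}\|\Sigma-2DU\|^2=\eps\|\Sigma_t+\cL_U\Sigma\|^2\le c(Y+1)$, whence
\begin{equation}\label{NZ}
N_\eps(\Xi)^2\le c_1(1+Y+Z).
\end{equation}
Since $Z(0)\le Q$, estimates \eqref{YQ} and \eqref{ZZ} give $Z\le Q$ on $[0,t_*]$. Integrating \eqref{Z} for $j=1$ and using \eqref{ell}, we also get $\int_0^{t_*}\|U\|_{H^3}^2\le Q$. Thus $M(t_*)\le Q$.

Step 4. We may now take $t_*=T$. By \eqref{low} and \eqref{YQ}, $\int_0^TY\le c_1+\eps Q$. For small $\eps$, therefore, $Y\le c_1$ at some time in $(0,T/2)$. Integrating \eqref{Y} from that time, we obtain
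\[
\sup_{[T/2,T]}Y+\int_{T/2}^T\|\nabla U_t\|^2\le c_1 .
\]
Then \eqref{ZZ} and \eqref{NZ} give $N_\eps(\Xi(T))^2\le Qe^{-T/4\eps}+c_1$. For small $\eps$ this is at most $c_1+1=:R_2^2$.
\end{proof}

\section{Relative energy and the Newtonian limit}\label{s:rel}

The usual relative entropy of two conformation tensors is the Bregman distance of $\psi$ (cf.\ \cite{JLLO,BW}). Its evolution contains a product of $C$ with $\nabla u$, which the energy does not control. We therefore fix a smooth, compactly supported function $b$ on $\mathbb S_+$, with values in symmetric matrices, such that $b(C)=C-I$ in a neighborhood of $\{|C-I|\le1/4\}$. We set
\[
h(C,\bC)=\psi(C)-\psi(\bC)-\psi'(\bC):\big(b(C)-(\bC-I)\big).
\]
Let $h_1,h_2$ be the gradients of $h$ in $C$ and $\bC$, and define
\[
a=h_1C+h_2\bC,\qquad q=h_1C-(C-\bC),\qquad r=h_1:(C-I)+h_2:(\bC-I).
\]

\begin{lemma}\label{l:point}
There is $\delta_0\in(0,1/4)$ such that, for $|\bC-I|\le\delta_0$ and all $C\in\mathbb S_+$,
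\begin{gather*}
c^{-1}\Phi\le h\le c\,\Phi,\qquad r\ge c^{-1}\Phi,\qquad |a|\le c\,\Phi,\\
|q|\le c|\bC-I|\,\Phi^{1/2},\qquad |h_2|+|b(C)-(\bC-I)|\le c\,\Phi^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
If $|C-I|\le1/4$, then $h$ is the Bregman distance of $\psi$, which is uniformly convex on this ball. Here $h_1=\bC^{-1}-C^{-1}$ and $h_2=-\bC^{-1}(C-\bC)\bC^{-1}$. Hence
\[
a=0,\qquad q=(\bC^{-1}-I)(C-\bC),\qquad r=-\tr(h_1+h_2)=\tr(h_1Ch_1),
\]
and the bounds follow. If $|C-I|>1/4$, then $1+|C|\le c\,\psi(C)=c\,\Phi$. Since $b$ has compact support, we have $|h_2|\le c$, $|a|\le c(1+|C|)$ and
\[
|h-\psi(C)|+|r-\Psi(C)|+|q|\le c|\bC-I|.
\]
It remains to use \eqref{psi} and to take $\delta_0$ small.
\end{proof}

Given a dissipative solution and a pair $\Xi=(U,\Sigma)$, we write $w=u-U$, $W=L-\nabla U$, $\bC=I+\eps\Sigma$ and
\[
e=\frac{\nu_p}{2\eps}\io\av{h(C,\bC)}+\frac12|\cR|,\qquad
\cE=\frac12\|w\|^2+e,\qquad \cF=\io\av{|W|^2}+\frac e\eps .
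\]
If $|\eps\Sigma|\le\delta_0$, then $\cE(t)$ is comparable to $\dd(t;\Xi(t))^2$, uniformly in $\eps$, and
\begin{equation}\label{Fctrl}
\|\nabla w\|^2+\eps^{-2}\io\av\Phi\le c\,\cF .
\end{equation}

\begin{proposition}\label{p:rel}
There is $\delta_1>0$ such that, if $\Xi$ is a strong solution with $\eps\|\Sigma\|_{H^2}\le\delta_1$, then
\begin{equation}\label{rel}
\cE(t)+c^{-1}\int_s^t\cF\le\cE(s)\exp\Big(c\int_s^t\|\nabla U\|_{L^\infty}\Big),\qquad s<t\text{ in }\cT .
\end{equation}
\end{proposition}

\begin{proof}
For small $\delta_1$ we have $|\eps\Sigma|\le\delta_0$. Combine \eqref{w3}, \eqref{w1} with $\varphi=U$, and the momentum equation in \eqref{OBs} tested by $w$. In integrated form, this gives
\begin{multline*}
\ddt\Big(E-(u,U)+\frac12\|U\|^2\Big)+\nu_s\io\av{|W|^2}+\frac{\nu_p}{2\eps^2}\io\av\Psi+\frac{|\cR|}{2\eps}\\
\le-(w\cdot\nabla U,w)+\int\nabla U:d\cR+\frac{\nu_p}\eps\io\av{(C-I):\nabla U+(\bC-I):W}.
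\end{multline*}
Next apply \eqref{w2} to the entries of $b$, with the entries of $\psi'(\bC)$ as test functions. Since $\bC_t+u\cdot\nabla\bC=g(\bC,\nabla U)+\eps w\cdot\nabla\Sigma$, we obtain
\[
\ddt\io\av{h-\psi(C)}=\io\big\langle(h_1-\psi'(C)):g(C,L)+h_2:\big(g(\bC,\nabla U)+\eps w\cdot\nabla\Sigma\big)\big\rangle .
\]
Multiply this by $\nu_p/2\eps$ and add it to the previous inequality. By \eqref{Mg} and $\psi'(C)C=C-I$, the result is
\begin{multline*}
\ddt\cE+\nu_s\io\av{|W|^2}+\frac{\nu_p}{2\eps^2}\io\av r+\frac{|\cR|}{2\eps}
\le-(w\cdot\nabla U,w)+\int\nabla U:d\cR\\
+\frac{\nu_p}\eps\io\av a:\nabla U+\frac{\nu_p}\eps\io\av{q:W}+\frac{\nu_p}2\io\av{h_2}:(w\cdot\nabla\Sigma).
\end{multline*}
By Lemma \ref{l:point}, the dissipation on the left is at least $c^{-1}\cF$, and the first three terms on the right are at most $c\|\nabla U\|_{L^\infty}\cE$. By \eqref{Fctrl} and $\|w\|_{L^4}\le c\|\nabla w\|$, the last two are at most
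\[
c\,\eps\big(\|\Sigma\|_{L^\infty}+\|\nabla\Sigma\|_{L^4}\big)\cF\le c\,\delta_1\cF .
\]
We absorb them and apply Gronwall's lemma.
\end{proof}

A $K$-bounded solution satisfies $\eps\|\Sigma\|_{H^2}\le K\sqrt\eps$. So, for small $\eps$, Proposition \ref{p:rel} applies to it, and it is itself a dissipative solution. We now let $\eps\to0$. The truncated stress difference
\[
\sigma=\eps^{-1}\av{b(C)}-\Sigma
\]
satisfies $\|\sigma\|^2\le c\,\cF$, by Lemma \ref{l:point} and \eqref{Fctrl}.

\begin{lemma}\label{l:comp}
Consider dissipative solutions with $\eps_n\to0$ on a compact interval $J$ whose endpoints lie in every $\cT_n$. Suppose that either

{\rm(a)} $\Xi_n=0$ and $\kappa_n=1$, or

{\rm(b)} the $\Xi_n$ are $K$-bounded strong solutions on $J$ and $0<\kappa_n\to0$.

\noindent Assume that $\sup_{\cT_n}\cE_n+\int_J\cF_n=O(\kappa_n^2)$. Then, along a subsequence, $z_n=w_n/\kappa_n$ converges to a weakly continuous function $z$, weakly in $L^2(J;V)$ and strongly in $L^2(J;H)$. Moreover, $\sigma_n/\kappa_n\rightharpoonup2Dz$ in $L^2$, $z_n(t)\rightharpoonup z(t)$ in $H$ for all $t\in\bigcap\cT_n$, and
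\begin{equation}\label{ae}
\kappa_n^{-2}\cE_n(t)\to\tfrac12\|z(t)\|^2\quad\text{for a.e. }t .
\end{equation}
In case {\rm(a)}, $z$ solves \eqref{NS}. In case {\rm(b)}, $U_n$ converges in $C(J;V)$ to a strong solution $v$ of \eqref{NS}, and $z\in C(J;H)$ solves
\begin{equation}\label{LNS}
z_t+\nu Az+B(v,z)+B(z,v)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ where possible. By \eqref{w2} and the stress equation in \eqref{OBs}, which also holds for $\Xi=0$,
\begin{equation}\label{sig}
\eps\big(\sigma_t+\partial_k(u_k\sigma)+w\cdot\nabla\Sigma\big)+\sigma=2Dw+\av\varrho,
\end{equation}
where
\[
\varrho=b'(C)[g(C,L)]-g(\bC,\nabla U)-W-W^T+\eps^{-1}b(C)-\Sigma .
\]
If $|C-I|\le1/4$, then $\varrho$ is twice the symmetric part of $W(C-I)+\nabla U(C-\bC)$. Otherwise $|\varrho|\le c(|W|+|\nabla U|+\eps^{-1})$. In both cases
\[
|\varrho|\le c\big((|W|+|\nabla U|)\Phi^{1/2}+\eps|W|\,|\Sigma|+\eps^{-1}\Phi\big).
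\]
By \eqref{Fctrl}, $\av\varrho$ is $O(\eps\kappa)$ in $L^1(J\times\Omega)$. So are $\eps\sigma$, $\eps u_k\sigma$ and $\eps w\cdot\nabla\Sigma$. Hence $(\sigma-2Dw)/\kappa\to0$ in distributions. Along a subsequence, $z_n\rightharpoonup z$ in $L^2(J;V)$ and $\sigma_n/\kappa_n\rightharpoonup2Dz$ in $L^2$.

Since $|C-I-b(C)|\le c\,\Phi$, equation \eqref{w1} gives in case (b)
\[
\ddt(w,\varphi)=(u\otimes u-U\otimes U-\nu_s\nabla w-\nu_p\sigma,\nabla\varphi)+O\big(e\,\|\nabla\varphi\|_{L^\infty}\big).
\]
In case (a) one adds $(f,\varphi)$. We have $\int_Je=O(\eps\kappa^2)$, and the other terms on the right are $O(\kappa)$ in $L^2(J)$. Thus the functions $(z_n,\varphi)$ are equicontinuous up to errors which tend to zero uniformly. This gives the weak convergence at each $t\in\bigcap\cT_n$. Together with the bound in $L^2(J;V)$, it gives strong convergence in $L^2(J;H)$, and \eqref{ae} follows for a further subsequence.

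In case (b), $U_n$ is bounded in $L^\infty(H^2)\cap W^{1,\infty}(H)$, hence relatively compact in $C(J;V)$, and $\|\Sigma_n-2DU_n\|\le K\sqrt{\eps_n}$. We can now pass to the limit in the momentum equations in both cases, using $(2Dz,\nabla\varphi)=(\nabla z,\nabla\varphi)$. Equation \eqref{LNS} implies $z_t\in L^2(J;V')$, so $z\in C(J;H)$ in case (b).
\end{proof}

\begin{corollary}\label{c:newt}
For every $\delta>0$ there are $\eps_\delta,T_\delta>0$ with the following property. If $\eps\le\eps_\delta$, $t\in\cT$, and a dissipative solution satisfies $E\le E_*+1$ on $(t-T_\delta,\infty)\cap\cT$, then $\dd(t;\cA_0\times\{0\})\le\delta$.
\end{corollary}

\begin{proof}
Otherwise there are $\eps_n\to0$ and solutions on $(-n,\infty)$ which violate the claim at $t=0\in\cT_n$. For $\Xi=0$ we have $\cE=E$ and $\cF\le c\,\cD$. So \eqref{w3}, Lemma \ref{l:comp}(a) and a diagonal argument give a limit $v\in L^\infty(\R;H)$ which solves \eqref{NS}.

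Let $\tilde\sigma=\eps^{-1}\av{(C-I)(1+|C-I|)^{-1/2}}$. Then $\|\tilde\sigma\|^2\le\eps^{-2}\io\av\Psi$ by \eqref{psi}, and $\|\tilde\sigma-\sigma\|_{L^1}\le ce$. Hence $\tilde\sigma_n\rightharpoonup2Dv$, and
\[
\liminf\int_s^t\cD_n\ge\int_s^t\Big(\nu_s\|\nabla v\|^2+\frac{\nu_p}2\|2Dv\|^2\Big)=\nu\int_s^t\|\nabla v\|^2 .
\]
With \eqref{ae}, this proves the energy inequality for $v$. Therefore $v(0)\in\cA_0$, and $v\in C(\R;H)$ by \eqref{reg}.

For a.e.\ $s<0$, \eqref{w3} and \eqref{ae} give $\limsup E_n(0)\le\frac12\|v(s)\|^2+c|s|$. Let $s\to0$. Since $u_n(0)\rightharpoonup v(0)$, we conclude that $u_n(0)\to v(0)$ and $e_n(0)\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{c:lin}
Let $\eps_n\to0$, and let $\Xi_n$ be $K$-bounded strong solutions on $[0,\tau]$. Consider dissipative solutions with $0,\tau\in\cT_n$ and $0<\kappa_n:=\dd_n(0;\Xi_n(0))\to0$. Then the conclusions of Lemma \ref{l:comp}{\rm(b)} hold on $[0,\tau]$ and, along the same subsequence,
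\[
\kappa_n^{-1}\,\dd_n\big(\tau;\,\Xi_n(\tau)+\kappa_n(z(\tau),0)\big)\to0 .
\]
\end{corollary}

\begin{proof}
We have $\int_s^t\|\nabla U_n\|_{L^\infty}\le cK\sqrt{t-s}$, so Lemma \ref{l:comp} applies by \eqref{rel}. For a.e.\ $s<\tau$, \eqref{rel} and \eqref{ae} give
\[
\limsup\kappa_n^{-2}\cE_n(\tau)\le\tfrac12\|z(s)\|^2e^{cK\sqrt{\tau-s}}.
\]
Let $s\to\tau$. Since $z_n(\tau)\rightharpoonup z(\tau)$, it follows that $z_n(\tau)\to z(\tau)$ and $\kappa_n^{-2}e_n(\tau)\to0$.
\end{proof}

\section{Exponential regularization and the global attractor}\label{s:attr}

For $y\in V\cap H^3$ let $\hat y=(y,2Dy)$. If $y\in P_NH$, then
\begin{equation}\label{lift}
N_\eps(\hat y)\le c_N\|y\|,\qquad \|\hat y-(y,0)\|_\eps\le c_N\sqrt\eps\,\|y\|,
\end{equation}
with $c_N$ independent of $\eps$. Put $R_1=1+\sup_{\cA_0}\|\nabla v\|$, and take $T$ and $R_2$ from Proposition \ref{p:smooth}. Choose $R_3$ so that $\|P_Nv\|_{H^2}+\|2DP_Nv\|_{H^1}\le R_3$ for all $N$ and all $v\in\cA_0$. We fix
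\[
R=1+\max\{R_2,R_3\},\qquad \cB_\eps=\{\Xi\in D(A)\times H^2:\ N_\eps(\Xi)\le R,\ \|\nabla U\|\le R_1\}.
\]
This set is compact in $X$. For small $\eps$, the map $S_\eps(T):\cB_\eps\to X$ is defined, and it is Lipschitz by \eqref{rel}. By interpolation, there is $\delta_2>0$, independent of $\eps$, such that
\begin{equation}\label{int}
N_\eps(\Xi)\le R\ \text{ and }\ \dist_H(U,\cA_0)\le3\delta_2\quad\Longrightarrow\quad\Xi\in\cB_\eps .
\end{equation}

\begin{lemma}\label{l:step}
There are $\delta\in(0,\delta_2]$ and $K_1>0$ such that the following holds for all small $\eps$. Let $\Xi\in\cB_\eps$, and let a dissipative solution satisfy $\kappa:=\dd(t;\Xi)\le2\delta$, where $t,t+T\in\cT$. Then there is $\Xi'$ with
\[
N_\eps(\Xi')\le R,\qquad \dd(t+T;\Xi')\le\kappa/2,\qquad \|\Xi'-S_\eps(T)\Xi\|_\eps\le K_1\kappa .
\]
\end{lemma}

\begin{proof}
We may take $t=0$. Compare the dissipative solution with $S_\eps(\cdot)\Xi$, and let $y=P_Nw(T)$. By \eqref{rel}, $\|y\|\le c\kappa$. We claim that, for some $N$ and all small $\kappa$ and $\eps$,
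\[
\dd\big(T;S_\eps(T)\Xi+(y,0)\big)\le\kappa/4 .
\]
If not, there are counterexamples with $N=n$ and $\kappa_n,\eps_n\to0$, and $\kappa_n>0$ by \eqref{rel}. Corollary \ref{c:lin} gives $w_n(T)/\kappa_n\to z(T)$ in $H$. Then also $y_n/\kappa_n\to z(T)$, and the same corollary yields a contradiction.

Fix this $N$ and put $\Xi'=S_\eps(T)\Xi+\hat y$. By Proposition \ref{p:smooth} and \eqref{lift},
\[
N_\eps(\Xi')\le R_2+cc_N\kappa,\qquad \dd(T;\Xi')\le\kappa/4+cc_N\sqrt\eps\,\kappa .
\]
It suffices to take $\delta$ and $\eps$ small. The last assertion follows from \eqref{lift}.
\end{proof}

\begin{theorem}\label{t:exp}
Let $d=2$, or let $d=3$ and \eqref{reg} hold. There are $\eps_0,\alpha>0$ and a nondecreasing function $Q$ such that, for all $\eps\le\eps_0$, every dissipative solution on $[0,\infty)$ satisfies
\[
\dd(t;\cB_\eps)\le Q(E(0))\,e^{-\alpha t}\quad\text{for a.e. }t\ge0 .
\]
\end{theorem}

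\begin{proof}
Take $\delta$ from Lemma \ref{l:step}. By \eqref{abs} and Corollary \ref{c:newt}, for small $\eps$ there is $t_0$, depending only on an upper bound for $E(0)$, such that
\begin{equation}\label{near}
\dd(t;\cA_0\times\{0\})\le\delta\qquad\text{for }t\in\cT,\ t\ge t_0 .
\end{equation}
Almost every $t_1\in[t_0,t_0+T)$ satisfies $t_1+kT\in\cT$ for all $k\ge0$. Fix such a time, and $v\in\cA_0$ with $\dd(t_1;(v,0))\le\delta$. Let $\Xi_0=\widehat{P_Mv}$. Choosing first $M$ large and then $\eps_0$ small, both independently of $v$, we have $N_\eps(\Xi_0)\le R$ and $\dd(t_1;\Xi_0)\le2\delta$.

Whenever $N_\eps(\Xi_k)\le R$ and $\dd(t_1+kT;\Xi_k)\le2\delta$, relations \eqref{near} and \eqref{int} show that $\Xi_k\in\cB_\eps$. So Lemma \ref{l:step} can be iterated. It produces points $\Xi_k\in\cB_\eps$ with
\begin{equation}\label{chain}
\dd(t_1+kT;\Xi_k)\le2^{1-k}\delta,\qquad \|\Xi_{k+1}-S_\eps(T)\Xi_k\|_\eps\le2^{1-k}\delta K_1 .
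\end{equation}
This proves the estimate for a.e.\ $t\ge t_0$, with $\alpha=T^{-1}\log2$. For $t\le t_0$ we use $0\in\cB_\eps$, $\dd(t;0)^2\le cE(t)$ and \eqref{abs}.
\end{proof}

A dissipative solution is \emph{complete and bounded} if $J=\R$ and $E\in L^\infty(\R)$.

\begin{theorem}\label{t:attr}
Under the assumptions of Theorem \ref{t:exp}, let $\eps\le\eps_0$. Then every complete bounded dissipative solution coincides, for a.e.\ $t$, with a strong solution $\Xi:\R\to\cB_\eps$. The set $\cA_\eps$ of all values of these solutions has the following properties.

{\rm1)} It is nonempty and compact in $X$, and $S_\eps(t)\cA_\eps=\cA_\eps$ for all $t\ge0$.

{\rm2)} For all $M,\eta>0$ there is $t_*$ such that every dissipative solution on $[0,\infty)$ with $E(0)\le M$ satisfies $\dd(t;\cA_\eps)\le\eta$ for a.e.\ $t\ge t_*$.

{\rm3)} As $\eps\to0$,
\[
\sup_{(U,\Sigma)\in\cA_\eps}\ \inf_{v\in\cA_0}\big(\|U-v\|_{H^1}+\|\Sigma-2Dv\|\big)\to0 .
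\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{t:exp} on $[s,\infty)$ and let $s\to-\infty$. A complete bounded solution then has $\dd(t;\cB_\eps)=0$ for a.e.\ $t$. By compactness, $\dd(t;\Xi)=0$ for some $\Xi\in\cB_\eps$. By \eqref{rel}, the solution agrees a.e.\ on $[t,t+T]$ with the strong solution issued from $\Xi$. In particular, $\mu$ is a Dirac mass and $\cR=0$ there. These strong solutions agree on overlapping intervals, so they define a strong solution on $\R$. Its values lie in the closed set $\cB_\eps$.

It follows that $\cA_\eps$ is strictly invariant. It also follows that $\cA_\eps$ is the set of terms of the sequences $(\Xi_k)_{k\in\mathbb Z}\subset\cB_\eps$ with $\Xi_{k+1}=S_\eps(T)\Xi_k$. A diagonal argument shows that it is compact.

Now take any sequences $(\Xi^n_k)_{k\ge0}\subset\cB_\eps$ obeying the second inequality in \eqref{chain}, and any $k_n\to\infty$. Along a subsequence, $\Xi^n_{k_n+k}$ converges for every $k\in\mathbb Z$, and the limits form a complete orbit of $S_\eps(T)$ in $\cB_\eps$. Hence $\cA_\eps\ne\emptyset$, and $\dist(\Xi_k,\cA_\eps)\to0$ uniformly over all such sequences. With the first inequality in \eqref{chain}, this proves 2).

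Finally, $E\le E_*$ on complete bounded solutions, by \eqref{abs}. Corollary \ref{c:newt} gives $\sup_{\cA_\eps}\dist_H(U,\cA_0)\to0$. Property 3) follows by interpolation and from $\|\Sigma-2DU\|\le R\sqrt\eps$.
\end{proof}

\section{Dimension of the global attractor}\label{s:dim}

For a precompact subset of $X$, let $\cN(r)$ be the least number of sets of diameter at most $r$ which cover it. Its fractal dimension is $\dim_F=\limsup_{r\to0}\log\cN(r)/\log(1/r)$. The Hausdorff dimension is denoted by $\dim_H$.

For $v_0\in\cA_0$, let $\Lambda(t,v_0):H\to H$ be the solution operator of \eqref{LNS} along the solution of \eqref{NS} with $v(0)=v_0$. The usual energy estimates show that, for $t>0$, it maps $H$ into $V$ with a bound independent of $v_0$, and that it depends continuously on $v_0$ in the operator norm of $H$. Let $\alpha_1\ge\alpha_2\ge\dots$ be its singular values. For $\ell=m+s$, with $m\ge0$ an integer and $s\in(0,1]$, put $\omega_\ell=\alpha_1\cdots\alpha_m\alpha_{m+1}^s$. This quantity is submultiplicative under composition \cite[Ch.~V]{Te}. The Lyapunov dimension of $\cA_0$ is
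\[
d_L=\inf\Big\{\ell>0:\ \sup_{v_0\in\cA_0}\omega_\ell(\Lambda(t,v_0))<1\text{ for some }t>0\Big\}.
\]
It is finite, because $\alpha_k\to0$ uniformly in $v_0$.

The next lemma takes the place of differentiability of $S_\eps$, which we do not use.

\begin{lemma}\label{l:diff}
For all $K,\tau,\theta>0$ there is $r_0>0$ with the following property. Let $\Xi,\Xi'$ be $K$-bounded strong solutions on $[0,\tau]$, let $v_0\in\cA_0$, and suppose that $\eps$, $\|U(0)-v_0\|$ and $\kappa:=\|\Xi'(0)-\Xi(0)\|_\eps$ are at most $r_0$. Then
\[
\big\|\Xi'(\tau)-\Xi(\tau)-\big(\Lambda(\tau,v_0)(U'(0)-U(0)),0\big)\big\|_\eps\le\theta\kappa .
\]
\end{lemma}

\begin{proof}
Take counterexamples with $r_0=1/n$. By uniqueness, $\kappa_n>0$. Apply Corollary \ref{c:lin}, with $\Xi_n'$ as the dissipative solution. Then $v_{0,n}\to v(0)\in\cA_0$ and $z_n(0)\rightharpoonup z(0)$. By compactness and norm continuity of $\Lambda$, we have $\Lambda(\tau,v_{0,n})z_n(0)\to\Lambda(\tau,v(0))z(0)=z(\tau)$. This contradicts the conclusion of the corollary.
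\end{proof}

\begin{theorem}\label{t:upper}
Under the assumptions of Theorem \ref{t:exp},
\[
\limsup_{\eps\to0}\ \dim_F\cA_\eps\le d_L .
\]
\end{theorem}

\begin{proof}
We adapt the covering arguments of \cite{CFT1,CI}. Let $\ell=m+s$, $t_*>0$ and $\vartheta\in(0,1)$ be such that $\omega_\ell(\Lambda(t_*,v_0))\le\vartheta$ on $\cA_0$. It suffices to prove that $\dim_F\cA_\eps\le\ell$ for small $\eps$. Let $\beta\ge1$ bound the norms of $\Lambda(t_*,v_0)$, and choose $\gamma\in(0,1/2)$ with $\beta^m\gamma^s\le\vartheta$.

Put $\tau=nt_*$. For $v_0\in\cA_0$, let $\alpha_i$ be the singular values of $\Lambda(\tau,v_0)$, and define the integer $j=j(v_0)$ by
\[
2^{-j-1}<\max\{\alpha_{m+1},\gamma^n\}\le2^{-j}.
\]
Whichever of the two numbers is the larger, we have
\[
2^{-js}\prod_{i\le m}\max\{\alpha_i,2^{-j}\}\le2^\ell\vartheta^n .
\]
The image of the unit ball under $\Lambda(\tau,v_0)$ lies within $2^{-j}$ of an $m$-dimensional box with half-sides $\alpha_1,\dots,\alpha_m$. It is therefore covered by at most $c_\ell\vartheta^n2^{j\ell}$ balls of radius $2\cdot2^{-j}$, where $c_\ell$ depends only on $\ell$. This number is at least one, so $j\ge4$ for large $n$. Also $j\le j_n:=n\log_2(1/\gamma)$. We fix $n$ so large that, in addition, $6^\ell c_\ell\vartheta^nj_n\le1$.

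The solutions on $\cA_\eps$ are $K$-bounded on $[0,\tau]$ with $K$ independent of $\eps$. Take $r_0$ from Lemma \ref{l:diff} with $\theta=\gamma^n$. For small $\eps$, Theorem \ref{t:attr} lets us assign to each $\Xi\in\cA_\eps$ a point $v_0\in\cA_0$ with $\|U-v_0\|\le r_0$. This splits $\cA_\eps$ into classes according to $j(v_0)$. If a subset of class $j$ has diameter at most $r'\le r_0$, its image under $S_\eps(\tau)$ is covered by $c_\ell\vartheta^n2^{j\ell}$ sets of diameter at most $6\cdot2^{-j}r'$. By invariance,
\[
\cN(r)\le\sum_{4\le j\le j_n}c_\ell\vartheta^n2^{j\ell}\,\cN(2^jr/6)\qquad\text{for }r\le r_1:=2^{-j_n}r_0 .
\]
Thus the value of $r^\ell\cN(r)$ at any $r\le r_1$ is at most its supremum over $[2r,r_0]$. This function is bounded on $[r_1,r_0]$, hence on $(0,r_0]$ by induction.
\end{proof}

For a lower bound, let $\Omega=\mathbb T^2$ and $f=(f_1(x_2),0)$, with $f_1$ smooth and of zero mean. Then \eqref{NS} has the steady solution $v_*=(v_1(x_2),0)$, where $-\nu v_1''=f_1$. Let $H_u$ be the spectral subspace of the generator of \eqref{LNS} at $v_*$ which corresponds to the eigenvalues with positive real part.

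\begin{theorem}\label{t:lower}
In this situation, $\dim_H\cA_\eps\ge\dim H_u$ for all small $\eps$.
\end{theorem}

\begin{proof}
The pair $\Xi_*=(v_*,\,2Dv_*+2\eps(v_1')^2e_1\otimes e_1)$ is a steady solution of \eqref{OBs} with positive definite conformation tensor. Hence $\Xi_*\in\cA_\eps$, and $N_\eps(\Xi_*)\le R_2\le R-1$ by Proposition \ref{p:smooth}.

Let $H=H_u\oplus H_s$ be the spectral splitting, and $X_s=H_s\times L^2$. Extend $\Lambda=\Lambda(T,v_*)$ by zero on the stress component. There are numbers $1<\beta_s<\beta_u$ and equivalent norms $|\cdot|$ such that $|\Lambda x|\ge\beta_u|x|$ on $H_u$ and $|\Lambda x|\le\beta_s|x|$ on $X_s$. The equivalence constants do not depend on $\eps$. Give $X=H_u\oplus X_s$ the maximum norm, and let $\theta=(\beta_u-\beta_s)/2$.

For small $r$, the set $\mathcal O=\{x:\ |x|\le r,\ N_\eps(\Xi_*+x)\le R\}$ satisfies $\Xi_*+\mathcal O\subset\cB_\eps$, by \eqref{int}. By Lemma \ref{l:diff}, for small $r$ and $\eps$,
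\[
S_\eps(T)(\Xi_*+x)=\Xi_*+\Lambda x+\Theta(x)\qquad(x\in\mathcal O),
\]
where $\Theta=(\Theta_u,\Theta_s)$ is $\theta$-Lipschitz and $\Theta(0)=0$.

Call a map $\phi$ from the closed $r$-ball of $H_u$ to $X_s$ admissible if it is $1$-Lipschitz, $\phi(0)=0$, and its graph lies in $\mathcal O$. Since $H_u$ is a finite-dimensional space of smooth fields, $\phi_0(y)=(0,2Dy)$ is admissible for small $r$ and $\eps$. If $\phi$ is admissible and $|y'|\le r$, the equation
\[
y=\Lambda^{-1}\big(y'-\Theta_u(y+\phi(y))\big)
\]
has a unique solution in the $r$-ball of $H_u$, by the contraction principle. So the image of the graph of $\phi$ contains a graph over that ball, through the origin, with Lipschitz constant at most $(\beta_s+\theta)/(\beta_u-\theta)=1$. By Proposition \ref{p:smooth}, the new graph is admissible.

By iteration, for every $y$ in the ball and every $k$, some point of $\cB_\eps\cap(\Xi_*+y+X_s)$ has $k$ successive preimages in $\cB_\eps$. By compactness, some such point has an infinite backward orbit in $\cB_\eps$. Continue this orbit forward in time by Theorem \ref{t:ex}. The result is a complete bounded solution, so the point lies in $\cA_\eps$. Thus the projection of $\cA_\eps-\Xi_*$ onto $H_u$ contains a ball.
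\end{proof}

Let $d=2$ and $G=\|f\|/(\nu^2\lambda_1)$, where $\lambda_1$ is the first eigenvalue of $A$. For large $G$ it is known that $d_L\le c_\Omega G$ in a bounded domain \cite[Ch.~VI]{Te}, and that $d_L\le c_\Omega G^{2/3}(\log G)^{1/3}$ on $\mathbb T^2$ \cite{CFT2}. (The latter bound is proved for volumes in $V$. It carries over to $H$ because $\Lambda(1,v_0):H\to V$ is uniformly bounded.) Liu \cite{Liu} found Kolmogorov forces of the above form, with arbitrarily large $G$, for which $\dim H_u\ge c_0G^{2/3}$ with an absolute constant $c_0>0$. We obtain the following.

\begin{corollary}
Let $d=2$ and let $G$ be large. For all sufficiently small $\eps$,
\[
\dim_F\cA_\eps\le c_\Omega'\,G\ \text{ in a bounded domain},\qquad
\dim_F\cA_\eps\le c_\Omega'\,G^{2/3}(\log G)^{1/3}\ \text{ on }\mathbb T^2,
\]
where $c_\Omega'$ depends only on $\Omega$. For Liu's forces, $\dim_H\cA_\eps\ge c_0G^{2/3}$.
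\end{corollary}

\section{Regular invariant sets for arbitrary relaxation time}\label{s:all}

In this last section $\Omega=\mathbb T^d$ with $d=2,3$, the number $\eps>0$ is arbitrary, and \eqref{reg} is not assumed. We return to the variables $(u,C)$.

\begin{theorem}\label{t:all}
Let $\mathcal K$ be a set of strong solutions of \eqref{OB} on $\R$, with $C$ positive definite, which is invariant under time translations. If $\mathcal X=\{(u(0),C(0)):(u,C)\in\mathcal K\}$ is bounded in $H^2\times H^2$, then $\mathcal X$ has finite fractal dimension in $L^2\times L^2$.
\end{theorem}

Relaxation need no longer dominate stretching. We remove the stretching terms by measuring differences in the metric defined by $C$. The only leading-order error then comes from the pressure, and a second functional controls it. Below, $K$ denotes constants which depend on the data of the problem, on $\eps$ and on the bound for $\mathcal X$.

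\begin{lemma}\label{l:quasi}
There is $r_*>0$ with the following property. For $(u,C),(u',C')\in\mathcal K$ put $w=u'-u$, $\Gamma=C'-C$ and $y^2=\|w\|^2+\|\Gamma\|^2$. There is a function $\mathcal Z(t)$ with $K^{-1}y^2\le\mathcal Z\le Ky^2$ such that
\begin{equation}\label{quasi}
\mathcal Z'+K^{-1}\mathcal Z\le K\|(w,\Gamma)\|_{H^{-1}}^2\qquad\text{as long as }y\le r_* .
\end{equation}
\end{lemma}

\begin{proof}
Step 1. The function $u_t+\nu_sAu$ is bounded in $H^1$. By parabolic smoothing, $u$ is bounded in $H^{11/4}\subset W^{2,4}\subset W^{1,\infty}$. Let $F_s$ be the deformation gradient from time $t-s$ to time $t$ along a particle path. Integration of \eqref{OB} along this path gives
\[
C(t)\ge\eps^{-1}\int_0^1e^{-s/\eps}F_sF_s^T\,ds\ge K^{-1}I .
\]
With $D_t=\partial_t+u\cdot\nabla$, the differences satisfy
\begin{equation}\label{dif}
\begin{aligned}
&D_tw+w\cdot\nabla u'-\nu_s\Delta w+\nabla\pi=\nu_p\eps^{-1}\Div\Gamma,\\
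&\Gamma_t+\cL_u\Gamma+\eps^{-1}\Gamma=-\cL_wC'.
\end{aligned}
\end{equation}
Put $\xi=\Div\Div\Gamma$. Taking the divergence of the first equation, with $\pi$ of zero mean, we get $\|\pi\|\le K(\|\xi\|_{H^{-2}}+\|w\|)$.

Step 2. We have $D_tC^{-1}=-C^{-1}\nabla u-\nabla u^TC^{-1}+\eps^{-1}(C^{-1}-C^{-2})$, which is bounded. Hence $N=C^{-1}\Gamma$ satisfies
\[
D_tN=N\nabla u^T-\nabla u^TN-\eps^{-1}C^{-1}N-C^{-1}\cL_wC' .
\]
Multiply by $N$ and take the trace. The commutator drops out. Both $\tr N^2=|C^{-1/2}\Gamma C^{-1/2}|^2$ and $\tr(C^{-1}N^2)=|C^{-1}\Gamma C^{-1/2}|^2$ are comparable to $|\Gamma|^2$. Writing $C'=C+\Gamma$ in the stretching part of $\cL_wC'$, we find
\[
\frac12\ddt\io\tr N^2+K^{-1}\|\Gamma\|^2\le2(N,\nabla w)+K\|\Gamma\|\big(\|\Gamma\|_{L^\infty}\|\nabla w\|+\|w\|_{L^4}\big).
\]
Testing the first equation in \eqref{dif} by $C^{-1}w$, we obtain
\begin{multline*}
\frac12\ddt(C^{-1}w,w)+K^{-1}\|\nabla w\|^2\\
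\le-\frac{\nu_p}\eps(N,\nabla w)+K\big(\|\nabla w\|+\|\Gamma\|\big)\|w\|_{L^4}+K\|\pi\|\,\|\nabla w\| .
\end{multline*}
The terms $(N,\nabla w)$ cancel in the derivative of
\[
\mathcal Y=\frac12(C^{-1}w,w)+\frac{\nu_p}{4\eps}\io\tr N^2 .
\]
Also, $\|\Gamma\|_{L^\infty}\le K\|\Gamma\|^{1/4}\le Kr_*^{1/4}$ by interpolation. For small $r_*$, therefore,
\begin{equation}\label{Yall}
\mathcal Y'+K^{-1}\big(\|\nabla w\|^2+\|\Gamma\|^2\big)\le K\big(\|\xi\|_{H^{-2}}^2+\|w\|_{L^4}^2\big).
\end{equation}

Step 3. Let $\mathcal M=-\Div(C\nabla\,\cdot)$, acting on functions of zero mean. The matrix $C$ is uniformly elliptic and bounded in $W^{1,4}$. So $\mathcal M$ is an isomorphism $H^2\to L^2$ and, by duality, $L^2\to H^{-2}$, with uniform bounds. Put $\varphi=\mathcal M^{-1}\xi$ and $\chi=\mathcal M^{-1}\varphi$. The norms $\|\chi\|_{H^2}$, $\|\varphi\|$ and $\|\xi\|_{H^{-2}}$ are comparable, and at most $K\|\Gamma\|$. Since $\Gamma\in H^2$ and $C_t,\Gamma_t\in H^1$, we have $\varphi\in H^2$ and $\varphi_t\in H^1$, which justifies what follows.

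For a solenoidal field $v$ and a symmetric tensor $S$, direct differentiation gives
\begin{align*}
\Div\Div\cL_vS&=\Div(v\,\Div\Div S)-\partial_i(\partial_j\partial_kv_i\,S_{jk})\\
&=\Div\Div(2v\otimes\Div S-v\cdot\nabla S).
\end{align*}
Use the first form for $\cL_u\Gamma$ and the second for $\cL_wC'$. Then \eqref{dif} yields
\begin{equation}\label{xi}
(\xi_t,\chi)\le(\xi,u\cdot\nabla\chi)-\eps^{-1}(\xi,\chi)+K\|\Gamma\|\,\|\nabla\chi\|_{L^4}+K\|w\|_{L^4}\|\chi\|_{H^2}.
\end{equation}
Integration by parts and $(u\cdot\nabla\varphi,\varphi)=0$ give
\[
\big((\cL_uC)\nabla\varphi,\nabla\chi\big)=-(u\cdot\nabla\varphi,\mathcal M\chi)-(\mathcal M\varphi,u\cdot\nabla\chi)=-(\xi,u\cdot\nabla\chi).
\]
By the equation for $C$, it follows that
\begin{equation}\label{Ct}
-(C_t\nabla\varphi,\nabla\chi)=-(\xi,u\cdot\nabla\chi)+\eps^{-1}(\xi,\chi)+\eps^{-1}(\varphi,\Delta\chi).
\end{equation}
The left-hand sides of \eqref{xi} and \eqref{Ct} add up to $\frac12\ddt\|\varphi\|^2$, and the first two terms on their right-hand sides cancel. Moreover,
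\[
(\varphi,\Delta\chi)=-\big(\partial_k(C\nabla\chi),\nabla\partial_k\chi\big)\le-K^{-1}\|\chi\|_{H^2}^2+K\|\Gamma\|\,\|\nabla\chi\|_{L^4}.
\]
Consequently,
\begin{equation}\label{phi}
\ddt\|\varphi\|^2+K^{-1}\|\varphi\|^2\le K\big(\|\Gamma\|\,\|\nabla\chi\|_{L^4}+\|w\|_{L^4}^2\big).
\end{equation}

Step 4. The operator $\Gamma\mapsto\nabla\chi$ is compact from $L^2$ to $L^4$. It depends continuously, in norm, on $C\in W^{1,4}$, and $C$ ranges over a relatively compact subset of $W^{1,4}$. Ehrling's lemma therefore holds uniformly: for every $\eta>0$,
\[
\|\nabla\chi\|_{L^4}\le\eta\|\Gamma\|+K_\eta\|\Gamma\|_{H^{-1}},\qquad
\|w\|_{L^4}\le\eta\|\nabla w\|+K_\eta\|w\|_{H^{-1}} .
\]
Let $\mathcal Z=\mathcal Y+K_2\|\varphi\|^2$, with $K_2$ so large that \eqref{phi} absorbs the term $K\|\xi\|_{H^{-2}}^2$ in \eqref{Yall}. Choosing $\eta$ small, we arrive at \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
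We follow the usual covering argument for quasi-stable systems (cf.\ \cite{CL}). As long as $y\le r_*$, Lemma \ref{l:quasi} gives
\[
y(t)\le Ke^{Kt}y(0),\qquad y(t)^2\le Ke^{-t/K}y(0)^2+K\sup_{[0,t]}\|(w,\Gamma)\|_{H^{-1}}^2 .
\]
Fix $\tau$ with $Ke^{-\tau/K}\le1/8$. By the first inequality and continuity, there is $r_0>0$ such that $y(0)\le r_0$ implies $y\le r_*$ on $[0,\tau]$. By \eqref{dif}, we also have $\|(w_t,\Gamma_t)\|_{H^{-2}}\le Ky$.

Take a subset of $\mathcal X$ of diameter at most $r\le r_0$, and fix one of the solutions starting in it. The differences between this solution and the others, divided by $r$, lie in a fixed compact subset of $C([0,\tau];H^{-1})$, by the Arzel\`a--Ascoli theorem. So the subset splits into at most $n_0$ classes, with $n_0$ independent of the subset and of $r$, such that $K\sup_{[0,\tau]}\|(w,\Gamma)\|_{H^{-1}}^2\le r^2/8$ for any two solutions in the same class. At time $\tau$, each class has diameter at most $r/2$. By invariance, $\cN(r/2)\le n_0\cN(r)$. Since $\mathcal X$ is precompact in $L^2\times L^2$, we conclude that $\dim_F\mathcal X\le\log_2n_0$.
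\end{proof}

\begin{remark}
The threshold $\eps_0$ in Theorem \ref{t:exp} depends on $\Omega$, $\nu_s$, $\nu_p$ and $f$. It comes from compactness arguments, and we have no formula for it. For larger $\eps$ we do not prove that a regular global attractor exists. Indeed, stresses can lose smoothness near stagnation points at large Weissenberg number \cite{Re}. Theorem \ref{t:all} shows that, on the torus, an invariant set of strong solutions can have infinite dimension only if it is unbounded in $H^2\times H^2$.
\end{remark}

\end{document}
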